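\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}

\begin{Large}
\centerline{\bf A short proof of Schmidt's conjecture}
\centerline{\bf on successive minima by an explicit recurrence}
\end{Large}
\vskip+1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
We give a short self-contained proof of Moshchevitin's theorem,
conjectured by W.M. Schmidt, on successive minima in simultaneous
Diophantine approximation. The required vector is the limit direction
of one explicit recurrent sequence of integer points.

\vskip+1.0cm

\section{Introduction}

Let $\xi_1,\dots,\xi_n$ be real numbers and put
$\xi=(1,\xi_1,\dots,\xi_n)$. We write points of $\mathbb{R}^{n+1}$ as
$z=(x,y_1,\dots,y_n)$, and $|\cdot|$ is the Euclidean norm. For an
integer point $z$ the quantity
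$$
|z-x\xi|=\Big(\sum_{j=1}^n (x\xi_j-y_j)^2\Big)^{1/2}
$$
is the error of simultaneous approximation with denominator $x$.
For real $N\ge1$ define the norm
$$
\|z\|_N=\max\left(N^{-1}|x|,\ N^{1/n}|z-x\xi|\right).
$$
For $1\le l\le n+1$ let $\mu_l(\xi,N)$ be the least $\mu$ for which the
inequality $\|z\|_N\le\mu$ has $l$ linearly independent solutions
$z\in\mathbb{Z}^{n+1}$. These numbers are the successive minima of the
body $\{\max(|x|,|y|)\le1\}$ with respect to the unimodular lattice
$$
\Lambda(\xi,N)=\left\{\left(N^{-1}x,\ N^{1/n}(x\xi_1-y_1),\dots,
N^{1/n}(x\xi_n-y_n)\right):\ z\in\mathbb{Z}^{n+1}\right\}.
$$

Minkowski's second theorem keeps the product $\mu_1\cdots\mu_{n+1}$
between two positive constants. If $1,\xi_1,\dots,\xi_n$ are linearly
independent over $\mathbb{Z}$, then $\mu_k$ and $\mu_{k+1}$ coincide for
an unbounded set of $N$ (see \cite[Theorem 1.1]{SS}), so one cannot have
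both $\mu_k\to0$ and $\mu_{k+1}\to\infty$. W.M. Schmidt \cite{S}
conjectured that such a separation is possible when one minimum is
skipped. N.G. Moshchevitin \cite{M} proved this by an inductive
construction with badly approximable vectors in rational subspaces.

Later J. Schleischitz \cite{Sch} found explicit examples, given by
lacunary series, in special cases. A. Keita \cite{K} deduced a sharp
quantitative version from D. Roy's realization theorem in the parametric
geometry of numbers \cite{R1}. The variational principle of T. Das,
L. Fishman, D. Simmons and M. Urba\'nski \cite{DFSU} extends the result
to matrices and leads to dimension formulas (see also S. Mirzadeh
\cite{Mi}). In \cite{K} and \cite{DFSU} the vector is supplied by a
general theorem whose proof is long.

Our aim is a direct proof of the following statement.

\medskip
{\bf Theorem 1.}\,\,\,{\it For all integers $k,n$ with $1\le k\le n-1$
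one can find $\xi_1,\dots,\xi_n\in[0,1)$ with the following properties:

$\bullet$\,\, the numbers $1,\xi_1,\dots,\xi_n$ are linearly independent
over $\mathbb{Z}$;

$\bullet$\,\, $\lim_{N\to\infty}\mu_k(\xi,N)=0$;

$\bullet$\,\, $\lim_{N\to\infty}\mu_{k+2}(\xi,N)=\infty$.

\noindent More precisely, as $N\to\infty$,
\begin{equation}\label{rates}
\mu_k(\xi,N)\le N^{-\frac{n-k}{n(k+1)}+o(1)},\qquad
\mu_{k+2}(\xi,N)\ge N^{\frac1n-o(1)}.
\end{equation}}

{\bf Remark 1.} The three listed properties form Theorem 1 of \cite{M}.
Passing to the sup-norm, as in \cite{S}, changes each minimum by a factor
of at most $\sqrt n$, so the same vector serves for that norm.

{\bf Remark 2.} Up to Mahler's duality, the exponents in (\ref{rates})
are those obtained in \cite[Theorem 2]{K}, and by \cite[Theorem 3]{K}
this pair of exponents cannot be improved. What is new here is the proof
and the explicit form of $\xi$.

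\medskip
The geometric plan is Moshchevitin's and has its origin in Khintchine's
singular vectors \cite{Kh}. Good approximations to $\xi$ stay for a long
time in a $k$-dimensional rational subspace and then move to another one
inside a common $(k+1)$-dimensional subspace. The distance from the
latter to the remaining integer points bounds $\mu_{k+2}$ from below.

We carry out this plan, for all $k$ at once, with the single recurrence
(\ref{rec}). Its ordinary steps are of Jacobi--Perron type \cite{P}. Its
rare special steps add a coordinate vector to a very large multiple of
the last point, much as the partial sums of the series in \cite{Sch} do.
Recursively defined integer points also underlie Roy's constructions
\cite{R1,R2}, where bases of $\mathbb{Z}^{n+1}$ are chosen with control
of angles. Here linear independence comes from parity, and the quality of
approximation from the familiar maximum argument for diagonally dominant
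linear systems. We need no badly approximable vectors, no nested balls
and no enumeration of rational hyperplanes. None of the results quoted
above is used, not even Minkowski's theorems.

Section 2 defines and estimates the sequence, Section 3 locates it with
respect to rational subspaces, and Section 4 deduces Theorem 1.

Throughout, $k$ and $n$ are fixed. The standard basis of
$\mathbb{R}^{n+1}$ is $e_0,e_1,\dots,e_n$, where $e_0$ corresponds to the
coordinate $x$, and ${\rm dist}$ is the Euclidean distance.

\section{Lemmas concerning a recurrent sequence}

Call the integers $2^{2^t}$, $t=1,2,3,\dots$, {\it special}. They are
$4,16,256,\dots$, each being the square of the one before. For $i\ge1$
put
$$
\begin{array}{lll}
a_i=4i^{k-1}, & u_i=0, & \text{if $i$ is not special},\\[3pt]
a_i=4i^{k-1}\cdot i!, & u_i=e_j, & \text{if $i=2^{2^t}$, where
$j\equiv t \ ({\rm mod}\ n)$, $1\le j\le n$}.
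\end{array}
$$
In both cases $a_i$ is even and
\begin{equation}\label{dom}
a_i\ge 4i^{k-1},\qquad a_i\ge 4\cdot i!\,|u_i|.
\end{equation}
Define integer points $z_1,z_2,\dots$ by $z_i=e_i$ for $1\le i<k$,
$z_k=e_0$, and
\begin{equation}\label{rec}
z_{i+1}=a_iz_i+z_{i+1-k}+2u_i\qquad(i\ge k).
\end{equation}
Let $q_i$ be the first coordinate of $z_i$. Then $q_i=0$ for $i<k$,
$q_k=1$, and
\begin{equation}\label{qrec}
q_{i+1}=a_iq_i+q_{i+1-k}\qquad(i\ge k).
\end{equation}
Hence the sequence $q_i$ is non-decreasing and
\begin{equation}\label{growth}
4q_i\le q_{i+1}\le 2a_iq_i\qquad(i\ge k).
\end{equation}

{\bf Lemma 1.}\,\,\,{\it Any $k$ consecutive points of the sequence
$z_i$ are linearly independent.}

\smallskip
Proof. By (\ref{rec}) we have $z_{i+1}\equiv z_{i+1-k}\pmod 2$. So any
$k$ consecutive points are congruent modulo $2$, in some order, to
$e_0,\dots,e_{k-1}$. The determinant formed by their first $k$
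coordinates is therefore odd. \hfill$\square$

\medskip
{\bf Lemma 2.}\,\,\,{\it As $i\to\infty$ we have $q_i\le(i!)^{k+o(1)}$.}

\smallskip
Proof. From (\ref{growth}) we get
$$
q_i\le\prod_{j=k}^{i-1}2a_j\le 8^i\,(i!)^{k-1}
\prod_{s<i,\ s\text{ special}}s!\,.
$$
The largest $s$ in the last product contributes at most $i!$. The others
are less than $\sqrt i$, and their sum is less than $2\sqrt i$, because
each special number is at least twice the preceding one. Since
$s!\le i^s$, we obtain $q_i\le 8^i\,i^{2\sqrt i}\,(i!)^k$. It remains to
recall that $\log i!\sim i\log i$. \hfill$\square$

\medskip
{\bf Lemma 3.}\,\,\,{\it The limit
$\xi=(1,\xi_1,\dots,\xi_n)=\lim_{m\to\infty}z_m/q_m$ exists, and
\begin{equation}\label{err}
|z_i-q_i\xi|\le\frac{k!}{i!}\qquad(i\ge1).
\end{equation}}

Proof. Fix $m>k$ and put
$$
w_i=z_i-q_i\,\frac{z_m}{q_m},\qquad D=\max_{1\le i\le m}i!\,|w_i|.
$$
We claim that $D\le k!$. Let $i$ be an index at which the maximum is
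attained. If $i<k$, then $w_i=e_i$ and $D=i!\le k!$. If $i=m$, then
$D=0$. If $k\le i<m$, then (\ref{rec}) and (\ref{qrec}) give
$$
a_iw_i=w_{i+1}-w_{i+1-k}-2u_i .
$$
Take norms and multiply by $i!$. Using $i!/(i+1-k)!\le i^{k-1}$ and then
(\ref{dom}), we find
$$
a_iD\le\frac{D}{i+1}+i^{k-1}D+2\cdot i!\,|u_i|
\le\frac{a_i}{4}D+\frac{a_i}{4}D+\frac{a_i}{2}.
$$
Thus $D\le1$ in this case, and the claim follows.

In particular $|z_i/q_i-z_m/q_m|\le k!/i!$ whenever $k\le i<m$, so
$z_m/q_m$ is a Cauchy sequence. Letting $m\to\infty$ in the inequality
$|w_i|\le k!/i!$, with $i$ fixed, gives (\ref{err}). \hfill$\square$

\section{Lemmas concerning rational subspaces}

From now on $\xi$ is the vector of Lemma 3. A standard argument (compare
\cite[Proposition 3.2]{Pa}) shows that it lies in no proper rational
subspace.

\medskip
{\bf Lemma 4.}\,\,\,{\it The numbers $1,\xi_1,\dots,\xi_n$ are linearly
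independent over $\mathbb{Z}$, and $0<\xi_j<1$ for $1\le j\le n$.}

\smallskip
Proof. Let $c\in\mathbb{Z}^{n+1}$ satisfy $c\cdot\xi=0$. By (\ref{err})
the integers $c\cdot z_i=c\cdot(z_i-q_i\xi)$ tend to zero, so they vanish
for all large $i$. Then (\ref{rec}) gives $c\cdot u_i=0$ for all large
$i$. Each of $e_1,\dots,e_n$ occurs infinitely often among the $u_i$, so
the last $n$ coordinates of $c$ are zero. Now $c\cdot\xi=0$ forces $c=0$.

The points $z_i$ have non-negative coordinates, and (\ref{err}) with
$i=k$ reads $|e_0-\xi|\le1$. Hence $0\le\xi_j\le1$, and both inequalities
are strict because $\xi_j$ is irrational. \hfill$\square$

\medskip
On the other hand, special numbers are so rare that $z_i$ lies in a
subspace of dimension at most $k+1$ spanned by comparatively short
integer vectors.

\medskip
{\bf Lemma 5.}\,\,\,{\it There is a constant $C>0$ with the following
property. For every large $i$ the point $z_i$ lies in a linear subspace
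$V_i$ such that $\dim V_i\le k+1$ and
$$
{\rm dist}(z,V_i)\ge\exp(-C\sqrt i\,\log i)\qquad
\text{for all } z\in\mathbb{Z}^{n+1}\setminus V_i .
$$}

Proof. Put $m=\lceil\sqrt i\,\rceil$. For large $i$ we have $k\le m<i$.
Since $m^2\ge i$, at most one special number $s$ satisfies $m\le s<i$.
Let $u=u_s$ if there is such an $s$, and $u=0$ otherwise. Define
$$
V_i={\rm span}\,(z_{m-k+1},\dots,z_m,u).
$$
All $u_j$ with $m\le j<i$ belong to $V_i$, so (\ref{rec}) shows
successively that $z_{m+1},\dots,z_i\in V_i$.

By (\ref{err}) each of the $k+1$ generators has length at most
$R=q_m|\xi|+k!$, and by Lemma 2
$$
\log R=O(m\log m)=O(\sqrt i\,\log i).
$$
Choose a basis $v_1,\dots,v_l$ of $V_i$ among the generators, and let $z$
be an integer point outside $V_i$. The Gram determinant of
$v_1,\dots,v_l,z$ is a positive integer. So the parallelepiped spanned by
these vectors has $(l+1)$-dimensional volume at least $1$, whence
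$$
1\le|v_1|\cdots|v_l|\cdot{\rm dist}(z,V_i)\le R^{k+1}\,{\rm dist}(z,V_i).
$$
This is the required bound. \hfill$\square$

\section{Proof of Theorem 1}

In view of Lemma 4 it is enough to prove (\ref{rates}), which implies
both limit relations because $k<n$. Let $N$ be large.

\medskip
{\it Upper bound for $\mu_k$.} Define $X$ by $X^{k+1}=N^{1+1/n}$, so that
$$
N^{-1}X^k=N^{1/n}X^{-1}=N^{-\frac{n-k}{n(k+1)}}.
$$
Choose $i$ with $i!\le X<(i+1)!$. Then $i\to\infty$ and
$(i+1)^k=X^{o(1)}$ as $N\to\infty$. For $i-k<j\le i$, Lemmas 2 and 3 give
$$
0\le q_j\le q_i\le X^{k+o(1)},\qquad
|z_j-q_j\xi|\le\frac{k!}{(i+1-k)!}\le\frac{k!\,(i+1)^k}{(i+1)!}
\le X^{-1+o(1)}.
$$
Hence
$$
\|z_j\|_N\le N^{-\frac{n-k}{n(k+1)}+o(1)}\qquad(i-k<j\le i).
$$
These $k$ integer points are linearly independent by Lemma 1, and the
first inequality in (\ref{rates}) follows.

\medskip
{\it Lower bound for $\mu_{k+2}$.} This time take
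$i=k+\lceil\log_2N\rceil$. Then $q_i\ge4^{i-k}\ge N^2$ by (\ref{growth}),
and so $|\xi-z_i/q_i|\le N^{-2}$ by (\ref{err}). As $z_i\in V_i$, every
point $z$ with first coordinate $x$ satisfies
$$
{\rm dist}(z,V_i)\le\Big|z-x\,\frac{z_i}{q_i}\Big|
\le|z-x\xi|+N^{-2}|x|\le 2N^{-1/n}\,\|z\|_N .
$$
Among any $k+2$ linearly independent integer points at least one lies
outside $V_i$. Lemma 5 and the bound $i=O(\log N)$ therefore give
$$
\mu_{k+2}(\xi,N)\ge\tfrac12\,N^{1/n}\exp(-C\sqrt i\,\log i)
=N^{\frac1n-o(1)}.
$$
This is the second inequality in (\ref{rates}), and the proof is
complete. \hfill$\square$

\end{document}
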